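\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate,tikz}

\begin{document}

\title{Ten Pages for 1-Planar Graphs\\ by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Ten Pages for 1-Planar Graphs by a Single Induction}
\institute{}
\maketitle

\begin{abstract}
Brandenburg has proved that ten pages suffice for a book embedding of any
1-planar graph, and that the embedding can be computed in linear time from a
1-planar drawing. We give a short and self-contained proof of this theorem. It
is an induction on discs in which each of at most five boundary vertices has all
its edges in one prescribed page. It needs neither levels nor block-trees.
\end{abstract}

\section{Introduction}

In a \emph{book embedding}, the vertices of a graph are arranged on a line and
every edge is assigned to a \emph{page}. We write $u<v$ if $u$ is to the left of
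$v$. An edge \emph{spans} the vertices strictly between its ends. Two edges
\emph{twist} if each spans an end of the other, and they are in \emph{conflict}
if they also have the same page. A book embedding must be free of conflicts. The
least number of pages for which this is possible is the \emph{book thickness} of
the graph.

One page suffices exactly for the outerplanar graphs, and two pages exactly for
the subgraphs of planar Hamiltonian graphs \cite{bk}. Yannakakis \cite{y89} has
embedded all planar graphs in four pages, and some of them need four
\cite{bkkpru,y20}.

A graph is \emph{1-planar} if it can be drawn in the plane so that no edge is
crossed more than once. Bekos et al.~\cite{bbkr} have obtained the first constant
bound for these graphs, namely 39 pages. A manuscript by Alam et al.~\cite{abk}
proposes sixteen pages, though gaps in it are reported in \cite{b23}. Further
bounds come from framed graphs \cite{bdggmr} and from map graphs \cite{b20},
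where the latter give eleven pages. The best bound known to us is ten and is due
to Brandenburg \cite{b23}.

All these proofs peel the graph into levels, following Heath \cite{h84} and
Yannakakis \cite{y89}. In \cite{b23}, each level is organized in block-trees.
The blocks behind separation pairs are merged into clusters and super-blocks,
which are placed at their dominators. The edges get four colors by a case
distinction on the faces. This leads to six pages for two consecutive levels and
so to twelve pages in total. Two of them are then saved by reusing pages and
moving some edges.

\medskip
\noindent\textbf{Our contribution.}
We prove Brandenburg's theorem, including the linear running time, by one
induction on discs. The boundary of a disc has at most five \emph{terminals},
each with a prescribed page, and a path with a prescribed ordering, called the
\emph{rim}. We take a path that runs as close to the rim as possible and remove
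the faces along it. The remaining pieces are discs of the same kind, and their
orderings are concatenated. A step works with six pages, five for the terminals
and one for the new path. At most four more are kept clear for edges that reach
the rim from outside. This accounts for the number ten.

Several ingredients are known. The enclosure of crossings in quadrangles is due
to Ringel \cite{r65}, and we use it with multi-edges as in \cite{b20,b23}.
Ordering a path opposite to its neighboring path is basic to \cite{h84,y89}.
Ganley and Heath \cite{gh} give distinct pages to the vertices of a small
separator, and an induction on discs with prescribed data on a short boundary
path is familiar from Thomassen \cite{t94}. Our placement of a 2-cycle next to
one of its vertices follows the placement of clusters in \cite{b23}. No result on
book embeddings is assumed.

Section~\ref{sec:prelim} replaces the crossings by faces, and
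Section~\ref{sec:patches} contains the induction. The theorem and the running
time follow in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} has an
open problem.

\section{Preliminaries}\label{sec:prelim}

Plane multigraphs have no loops, and two parallel edges form a cycle of length
two. A drawing is given by the cyclic order of the edges at its vertices and
crossings. An \emph{interval} is a set of consecutive vertices in an ordering.

A \emph{frame} is a plane multigraph $H$ whose faces are bounded by cycles, where
every inner face has length three or four. Let $H^\times$ be the simple graph on
the vertices of $H$ in which two vertices are adjacent if they lie on a common
inner face.

\begin{lemma}\label{lem:frame}
From a 1-planar drawing of a graph $G$ one can compute in linear time a frame $H$
with an outer triangle such that $G$ is a subgraph of $H^\times$.
\end{lemma}

\begin{proof}
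We work on the sphere and assume that $G$ has at least two vertices. If two
crossing edges share an end, exchange their segments between this end and the
crossing, so that the crossing disappears. For any other pair of crossing edges
$(a,c)$ and $(b,d)$, draw a new uncrossed cycle $a,b,c,d$ closely along them and
delete the pair. This leaves a quadrangular face. Connect the components by new
edges outside these quadrangles.

Every other face is bounded by a closed walk $a_1,\ldots,a_r$ with $r\ge2$.
Insert a new cycle $b_1,\ldots,b_r$, the edges $(a_i,b_i)$, and a new vertex
adjacent to all $b_i$. The face splits into $r$ quadrangles and $r$ triangles,
each bounded by a cycle. Take one of the new triangles as the outer face. \qed
\end{proof}

\section{Book Embedding of Patches}\label{sec:patches}

We fix a set of ten pages.

\begin{definition}
A \emph{patch} is a frame $H$ with the following data.
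\begin{itemize}
\item The outer cycle, read in one of its two directions, is a path
$S=s_1,\ldots,s_k$ followed by a path $R=v_1,\ldots,v_t$, where $1\le k\le4$ and
$t\ge1$. We call $R$ the \emph{rim}, $v_t$ the \emph{last vertex}, and
$s_1,\ldots,s_k,v_t$ the \emph{terminals}.
\item Every terminal $x$ has a page $\pi(x)$, and these pages are distinct.
\item At most four pages are \emph{reserved}, and the others are \emph{free}.
The page of the last vertex is free.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{good embedding} of a patch $H$ consists of an ordering $L(H)$ of the
non-terminals and a page for every edge of $H^\times$ with an end in $L(H)$, such
that
\begin{enumerate}[{(G}1)]
\item $v_1<\cdots<v_{t-1}$,
\item every edge between $L(H)$ and a terminal $x$ is in page $\pi(x)$,
\item there is no conflict if the terminals are placed outside $L(H)$, and
\item an edge with both ends in $L(H)$ is in a free page if it spans or is
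incident to a vertex of the rim.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:terminals}
By (G2), edges at terminals are never in conflict with each other. Such an edge
twists an edge inside $L(H)$ if and only if the latter spans its end in $L(H)$.
Hence (G3) holds for every placement of the terminals outside $L(H)$ if it holds
for one. Moreover, no conflict arises if we add edges between terminals, each in
the page of one of its ends.
\end{remark}

The \emph{size} of a patch is the number of its inner faces plus the number of
its non-terminals. We show by induction on the size that every patch has a good
embedding. So let $H$ be a patch and assume the claim for all smaller ones. The
easy case $k=t=1$ is left to the proof of Theorem~\ref{thm:patch}. Until then,
let $k+t\ge3$.

\subsection{A Path Close to the Rim}

Any path $Z$ from $s_k$ to $s_1$ in $H-R$ bounds a disc $D$ together with the
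outer path $s_k,R,s_1$. One such path runs along $S$. Choose $Z$ so that $D$ has
as few faces as possible, and let $P$ be the set of vertices of $Z$ that are not
in $S$. Figure~\ref{fig:holes} illustrates the next lemma.

\begin{lemma}\label{lem:faces}
The faces of $D$ with an edge on $Z$ can be numbered $f_1,\ldots,f_m$, where
$m\ge0$, such that the following holds for some vertices
$s_k=z_0,z_1,\ldots,z_m=s_1$ in this order on $Z$.
\begin{enumerate}[(i)]
\item Face $f_i$ is bounded by the subpath of $Z$ from $z_{i-1}$ to $z_i$, which
has one or two edges, and by a path $z_{i-1},x_i,y_i,z_i$, where $x_i=y_i$ is
allowed. Neither $x_i$ nor $y_i$ is on $Z$, and at least one of them is on $R$.
\item Let $\alpha_i$ be the first and $\omega_i$ the last of $x_i,y_i$ that is on
$R$. Put $y_0=\omega_0=v_1$ and $x_{m+1}=\alpha_{m+1}=v_t$. Then, along $R$,
\[\omega_0\le\alpha_1\le\omega_1\le\cdots\le\alpha_m\le\omega_m\le\alpha_{m+1}.\]
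\item If two terms of $y_0,x_1,y_1,\ldots,x_m,y_m,x_{m+1}$ are equal and not on
$R$, then they are $y_i$ and $x_{i+1}$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
No path through the interior of $D$ joins two distinct vertices of $Z$, since
rerouting $Z$ along it would make $D$ smaller. Let $f$ be a face of $D$ with an
edge $e$ on $Z$. Then $f$ has a vertex on $R$, since its boundary would otherwise
contain such a path. Besides this vertex and the ends of $e$, face $f$ has at
most one more vertex, which is joined to an end of $e$ by an edge of $f$. If that
vertex is on $Z$, then so is the edge, for the same reason. This proves (i).

For (ii), draw curves inside each $f_i$ from inner points of its edges on $Z$ to
$\alpha_i$ and $\omega_i$, disjoint except for their ends on $R$. As they do not
cross in $D$, they reach $R$ in the order in which they leave $Z$.

For (iii), edges through the interior of $D$ join $x_i$ to $z_{i-1}$ and $y_i$ to
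$z_i$. A vertex in the interior of $D$ cannot be joined in this way to two
distinct vertices of $Z$. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.92,font=\scriptsize]
\fill[black!12] (0,2)--(0,0)--(1.2,0.9)--(2,2)--(2.8,0.9)--(4,0)
  to[bend left=70] (6,0)--(6,2)--cycle;
\draw[very thick] (-0.3,2)--(6.3,2) node[right]{$Z$};
\draw[very thick] (-0.3,0)--(6.3,0) node[right]{$R$};
\draw (0,2)--(0,0)--(1.2,0.9)--(2,2)--(2.8,0.9)--(4,0)--(4,2);
\draw (4,0) to[bend left=70] (6,0)--(6,2);
\foreach \x/\y in {0/2,2/2,4/2,6/2,0/0,4/0,6/0,1.2/0.9,2.8/0.9}
  \fill (\x,\y) circle (2pt);
\node[above] at (0,2) {$z_{i-1}$}; \node[above] at (2,2) {$z_i$};
\node[above] at (4,2) {$z_{i+1}$}; \node[above] at (6,2) {$z_{i+2}$};
\node[below] at (0,0) {$x_i=\omega_i$};
\node[below] at (4,0) {$\alpha_{i+1}$};
\node[below] at (6,0) {$\omega_{i+2}$};
\node[left] at (1.2,1) {$y_i$}; \node[right] at (2.8,1) {$x_{i+1}$};
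\node at (0.7,1.55) {$f_i$}; \node at (3.3,1.55) {$f_{i+1}$};
\node at (5,1.3) {$f_{i+2}$};
\node at (2,0.6) {$A_i$}; \node at (5,0.25) {$B_{i+2}$};
\begin{scope}[xshift=7.6cm]
\fill[black!12] (0,2)--(0,0)--(2,0.8)--(4,0)--(4,2)--cycle;
\draw[fill=white] (2,2) to[bend left=70] (2,0.8) to[bend left=70] (2,2);
\draw[very thick] (-0.3,2)--(4.3,2) (-0.3,0)--(4.3,0);
\draw (0,2)--(0,0)--(2,0.8)--(4,0)--(4,2);
\foreach \x/\y in {0/2,2/2,4/2,0/0,4/0,2/0.8} \fill (\x,\y) circle (2pt);
\node[above] at (0,2) {$z_{i-1}$}; \node[above] at (2,2) {$z_i$};
\node[above] at (4,2) {$z_{i+1}$};
\node[below] at (0,0) {$\omega_i$}; \node[below] at (4,0) {$\alpha_{i+1}$};
\node[below] at (2,0.8) {$y_i$};
\node at (0.8,1.3) {$f_i$}; \node at (3.2,1.3) {$f_{i+1}$};
\node at (2,1.4) {$C_i$}; \node at (2.6,0.23) {$A_i$};
\end{scope}
\end{tikzpicture}
\caption{The faces along $Z$ (shaded) and the holes between them. On the right,
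the index $i$ is pinched. The inner holes lie above $Z$.}
\label{fig:holes}
\end{figure}

The vertices $\alpha_i$ and $\omega_i$ are called \emph{anchors}. If $f_i$ has
two edges on $Z$, then $x_i=y_i$, and the edge $(z_{i-1},z_i)$ of $H^\times$ is
called a \emph{skip}. An index $i$ is \emph{pinched} if $y_i=x_{i+1}\notin R$.

The inner faces of $H$ other than $f_1,\ldots,f_m$ are partitioned into
\emph{holes}.
\begin{itemize}
\item By planarity, $Z$ meets $S$ in the order of decreasing indices. Cut $Z$ at
its vertices in $S$. Every piece that is not an edge of the path $S$ bounds an
\emph{inner hole} together with the subpath of $S$ between its ends.
\item For $0\le i\le m$, the part of $D$ after $f_i$ and before $f_{i+1}$ is
bounded by the closed walk
\[z_i,\ y_i,\ \omega_i,\ \ldots,\ \alpha_{i+1},\ x_{i+1},\ z_i,\]
where the dots follow $R$ and equal consecutive terms are merged. If $i$ is not
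pinched, this part is the hole $A_i$. Otherwise it splits at $y_i$ into a hole
$C_i$, bounded by the edges $(z_i,y_i)$ of $f_i$ and $f_{i+1}$, and a hole $A_i$,
bounded by the rest of the walk.
\item If $\alpha_i\neq\omega_i$, then the edge $(x_i,y_i)$ of $f_i$ bounds a hole
$B_i$ together with a subpath of $R$.
\end{itemize}
The $A_i$ and $B_i$ are the \emph{outer holes}. Each hole is bounded by a cycle
and is a frame, or else it is a single edge. In the latter case both ends count
as terminals, the ordering is empty, and there is nothing to embed. We disregard
the vertices in the interior of the holes $C_i$ until the proof of
Theorem~\ref{thm:patch}.

\subsection{Holes as Patches}

Let $\rho=\pi(v_t)$. As there are at least six free pages and at most five
terminals, some free page $\sigma$ belongs to no terminal. Put $\pi(p)=\sigma$
for all $p\in P$.

An \emph{outer hole} meets $R$ in a path $v_a,\ldots,v_b$. Its rim is
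$v_{a+1},\ldots,v_b$ if $a<b$, and is $v_b$ alone if $a=b$. So the terminals of
$B_i$ are $x_i$ and $y_i$. Those of $A_i$ are $y_i,\omega_i,\alpha_{i+1},x_{i+1}$
and, unless $i$ is pinched, $z_i$. The hole reserves the same pages as $H$. Its
last vertex $v_b$ gets page $\rho$, and $z_i$ gets page $\pi(z_i)$. Its other
terminals are called \emph{local}. They get distinct free pages other than $\rho$
and, in the case of $A_i$, other than $\pi(z_i)$ and $\pi(z_{i-1})$ (if $i>0$).
This is possible, since there are at most three local terminals and at most three
excluded pages.

The rim of an \emph{inner hole} $K$ consists of its vertices in $P$, in the
direction opposite to $Z$. Its last vertex is its only \emph{local} terminal and
gets a page other than $\rho,\sigma,\pi(s_1),\ldots,\pi(s_k)$. If $K$ has no
vertex in $P$, then one end of its subpath of $S$ serves as the rim, and there is
no local terminal. In both cases the vertices of $S$ keep their pages. The hole
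reserves $\rho$, $\sigma$, and the page $\pi(s)$ for every skip $(s,p)$ with
$s\in S$ and $p\in P\cap K$. The face $f_i$ of such a skip contains the first or
the last edge of the piece of $Z$ that bounds $K$. So there are at most two such
skips, and at most four pages are reserved. The page of the last vertex is not
among them.

Any terminal of $H$ in a hole is a terminal of that hole. If $k\ge2$, then every
hole misses the face $f_1$. If $k=1$, then $m=0$ and $t\ge2$, and the only hole
$A_0$ has the additional terminal $v_1$. Hence all holes are smaller than $H$. We
fix a good embedding of every inner and every outer hole.

\subsection{Vertex Ordering}

The ordering starts with $S$. Next comes the \emph{left part}: for each inner
hole $K$, in the order from $s_1$ to $s_k$, we list $L(K)$ and then the local
terminal of $K$, if any. The \emph{right part} is obtained from
\begin{equation}\label{eq:order}
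y_0,\,L(A_0),\,x_1,\,L(B_1),\,y_1,\,L(A_1),\,\ldots,\,
x_m,\,L(B_m),\,y_m,\,L(A_m),\,x_{m+1}
\end{equation}
by keeping only the last occurrence of each vertex. Here $L(B_i)$ is empty if
there is no hole $B_i$. The ordering ends with $v_t$, and $L(H)$ is the part
between $S$ and $v_t$.

\begin{lemma}\label{lem:order}
\begin{enumerate}[(i)]
\item The vertices of $P$ are ordered opposite to $Z$, and $v_1<\cdots<v_t$.
\item For each inner or outer hole $K$, the vertices of $L(K)$ and the local
terminals form an interval $I(K)$. A vertex strictly inside $I(K)$ is in $L(K)$,
or it is $y_i$, where $K=A_i$, $y_i\notin R$ and $i$ is not pinched.
\item The last vertex of an outer hole $K$ is to the right of $I(K)$, and no edge
from $I(K)$ to this vertex spans an anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:faces}(ii) and from (G1) for the holes. Part
(ii) is clear for inner holes. By Lemma~\ref{lem:faces}(ii) and (iii), $I(B_i)$
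is $x_i,L(B_i)$, and $I(A_i)$ is
\[\omega_i,\ y_i,\ L(A_i),\ x_{i+1},\]
where the first term is omitted if $\omega_i=\alpha_{i+1}$, the second if
$y_i\in R$ or $i$ is pinched, and the last if $x_{i+1}\in R$. The next anchor
after $I(K)$ in \eqref{eq:order} is the last vertex of $K$. By
Lemma~\ref{lem:faces}(ii), no other anchor lies between two of its occurrences.
This gives (iii). \qed
\end{proof}

\subsection{Embedding the Edges}

For each inner or outer hole $K$, the edges of $K^\times$ with an end in $L(K)$
keep their pages. Every edge of $Z$ is on $S$ or in an inner hole, and every edge
$(x_i,y_i)$ joins two terminals of an outer hole. So a remaining edge of
$H^\times$ is on $S$, or joins two terminals of a hole, or is a skip, or joins a
vertex of $Z$ on $f_i$ to $x_i$ or $y_i$. It is embedded by the first rule that
applies.
\begin{enumerate}[(1)]
\item An edge at $s\in S$ gets page $\pi(s)$.
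\item An edge between $\omega_i$ and a vertex of $P$ on $f_i$ is called a
\emph{rung} and gets page $\rho$.
\item Any other edge at a vertex of $P$ gets page $\sigma$.
\item Any other edge joins two terminals of an outer hole and gets the page that
its right end has in this hole.
\end{enumerate}
An edge is \emph{short} if it has got its page from a hole $K$, by induction or
by rule~(4), and has both ends in $I(K)$. All other edges are \emph{long}.

\begin{lemma}\label{lem:short}
No short edge is in a conflict.
\end{lemma}

\begin{proof}
Let $e$ be a short edge from $K$, and suppose that it is in conflict with $e'$.
By (G3) and Remark~\ref{rem:terminals}, $e'$ is neither an edge of $K^\times$
with an end in $L(K)$ nor an edge between two terminals of $K$ in the page of one
of them. As $e'$ has an end $r$ that is spanned by $e$,
Lemma~\ref{lem:order}(ii) leaves two cases.

Suppose that $r\in L(K)$. Then $K$ is an inner hole and $r$ is on its rim, since
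otherwise all inner faces at $r$ are in $K$. So $r\in P$, and $e'$ is in page
$\rho$ or $\sigma$ or is a skip from $r$ to $S$. In each case its page is
reserved for $K$. But the page of $e$ is free for $K$, either by (G4) or because
it is the page of the last vertex of $K$.

Otherwise $K=A_i$ and $r=y_i\notin R$, and $i$ is not pinched. The only inner
face at $y_i$ outside $A_i$ is $f_i$. So $e'=(z_{i-1},y_i)$, which is in page
$\pi(z_{i-1})$. Since $e$ spans $y_i$, it is incident to $\omega_i$ and is in the
page of a local terminal. This page differs from $\pi(z_{i-1})$. \qed
\end{proof}

\begin{lemma}\label{lem:long}
No two long edges are in conflict.
\end{lemma}

\begin{proof}
The long edges are in the distinct pages $\pi(s_1),\ldots,\pi(s_k),\rho,\sigma$.
Those in $\pi(s_j)$ share the end $s_j$ and do not twist.

A long edge in $\rho$ is a rung or joins $I(K)$ to the last vertex of an outer
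hole $K$. So its right end is an anchor. Suppose that two such edges $(p,r)$ and
$(p',r')$ satisfy $p<p'<r<r'$. As $(p',r')$ spans an anchor, it is a rung by
Lemma~\ref{lem:order}(iii). Then $p'$ and $p$ are in the left part, and $(p,r)$
is a rung, too. Let $(p,r)$ come from $f_i$ and $(p',r')$ from $f_j$. Since
$\omega_i<\omega_j$, we have $i<j$. So $p'\le p$ by Lemma~\ref{lem:order}(i), a
contradiction.

If $x_i\neq y_i$, let $q_i$ be the one of these two vertices that is not
$\omega_i$. A long edge in $\sigma$ is a skip with both ends in $P$, or it joins
some $z_i\in P$ to $q_i$, to $q_{i+1}$ or to a vertex of $L(A_i)$. Such a skip
lies in the left part and spans no vertex of $P$ other than the vertex between
its ends on $Z$. That vertex has no long edge in $\sigma$, so skips cause no
conflict. As far as they exist, the right ends of the other edges appear in the
order
\[q_1,\ L(A_1),\ q_2,\ L(A_2),\ \ldots,\ q_m.\]
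The only exception is a pinched index $i$, where $q_i=q_{i+1}$ comes after
$L(A_i)$. But then no edge joins $z_i$ to $L(A_i)$. Hence, if $(z_i,r)$ and
$(z_j,r')$ are such edges with $r<r'$, then $i\le j$ and $z_j\le z_i$. So they do
not twist. \qed
\end{proof}

\begin{theorem}\label{thm:patch}
Every patch has a good embedding.
\end{theorem}

\begin{proof}
First, let $k=t=1$. Delete one of the two outer edges. Its inner face merges with
the outer face, and the outer cycle gains one or two vertices. Append them to
$S$, with distinct free pages other than $\pi(s_1)$ and $\pi(v_1)$. This gives a
smaller patch $H'$, which has a good embedding. Put the new terminals in front of
$L(H')$. Add each edge between two terminals of $H'$ in the page of one of its
ends, giving priority to $s_1$ and $v_1$. Then (G2) holds, (G3) follows from
Remark~\ref{rem:terminals}, and (G1) and (G4) are vacuous.

Now let $k+t\ge3$. The embedding constructed above has no conflict by
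Lemmas~\ref{lem:short} and~\ref{lem:long}. It remains to insert the holes $C_i$,
which are pairwise disjoint. Let $i$ be pinched. The edge $(z_i,y_i)$ is in page
$\pi(z_i)$. We claim that it has an end $p$ with no other edge in this page.
\begin{itemize}
\item If $z_i\in P$, let $p=z_i$. The other edges at $z_i$ are rungs or belong to
its inner hole. There $\sigma$ is reserved and is not the page of a terminal, so
they avoid $\sigma$ by (G2), (G4) and rule~(1).
\item If $z_i\in S$, let $p=y_i$. The other edges at $y_i$ are in
$\pi(z_{i-1})$, in $\pi(z_{i+1})$ or in pages of terminals of $A_i$. All these
differ from $\pi(z_i)$.
\end{itemize}
Let $q$ be the other end. Regard $C_i$ as a patch with rim $p$ and no reserved
pages, where $q$ has page $\pi(z_i)$ and $p$ has any other page. Take a good
embedding and insert $L(C_i)$ immediately after $p$. The new edges are not in
conflict with each other. Those not incident to $q$ span no old vertex. Those
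incident to $q$ twist the same old edges of page $\pi(z_i)$ as $(p,q)$ does, that
is, none. Hence (G3) holds.

Condition (G1) is part of Lemma~\ref{lem:order}. Condition (G2) holds for $S$ by
construction. It holds for $v_t$, since $v_t$ is the last vertex of every hole
containing it and equals $\omega_i$ whenever it lies on $f_i$.

For (G4), consider an edge with both ends in $L(H)$. If it is long or joins
$L(C_i)$ to $q$, then it is in one of the free pages $\rho$ and $\sigma$. The
other edges at $L(C_i)$ and the short edges from inner holes lie in intervals
without vertices of $R$. A short edge from an outer hole $K$ is in the free page
of a local terminal or has both ends in $L(K)$. In the latter case (G4) for $K$
applies, since $K$ has the same free pages as $H$ and every vertex of $R$ in
$L(K)$ is on the rim of~$K$. \qed
\end{proof}

\section{Embedding 1-Planar Graphs}\label{sec:main}

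\begin{theorem}[Brandenburg \cite{b23}]\label{thm:main}
The book thickness of a 1-planar graph is at most ten. Given a 1-planar drawing,
a 10-page book embedding can be found in linear time.
\end{theorem}

\begin{proof}
Regard the frame $H$ from Lemma~\ref{lem:frame} as a patch with outer cycle
$s_1,s_2,v_1$, three distinct pages for these terminals, and no reserved page. By
Theorem~\ref{thm:patch} and Remark~\ref{rem:terminals}, $H^\times$ has a 10-page
book embedding, and so has its subgraph $G$.

For the running time, read the induction as a recursive algorithm. Patches are
not copied. A call receives the terminals, their outer edges and pages, and the
reserved pages. It returns its ordering as a linked list, together with the at
most ten edges between its terminals. Once $Z$ is known, the call itself takes
$O(m+1)$ time. We then mark $f_1,\ldots,f_m$ as \emph{used}, and likewise the
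face that disappears if $k=t=1$. Every face is used once, and a call that uses no
face has a single subcall, which does. So this work is linear in total. At the
end, a bucket sort gives each edge of $G$ the first page recorded for its pair of
ends.

It remains to find the paths $Z$. A \emph{corner} of a patch is a pair $(v,f)$ of
a rim vertex and an inner face at it. Order the corners as they are met on a walk
along the inside of the rim from $(s_k,v_1)$ to $(v_t,s_1)$. The walk passes
$A_0,f_1,A_1,f_2,\ldots$ in this order, and leaves $f_i$ in between only for
$B_i$, which has no vertex on $Z$. Hence, for $z\ne s_1$ on $Z$, the next edge of
$Z$ lies on the last face of this walk that contains $z$. The direction of the
patch tells which of the two edges at $z$ it is.

Keep a stack of faces at every vertex. At the first call, and at each call for an
inner hole or a hole $C_i$, \emph{scan} the corners $(v,f)$ in order: mark $v$
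and push $f$ on the stacks of its vertices. The marks show which of the $x_i$ and
$y_i$ are on the rim. In every call, process the outer holes first, from right to
left. When an outer hole is reached, its corners form a final segment of those
corners of its parent whose faces are unused. The same holds for $H'$ if $k=t=1$.
By induction, the corners of the current patch are the most recently scanned ones
among all corners with unused faces. So the face wanted at $z$ is found by
popping used faces off the stack of $z$ and reading the top.

Finally, each corner $(v,f)$ is scanned at most twice. To see this, follow the
patches containing $f$ after the first scan. There is no new scan as long as $v$
stays on the rim, and $v$ leaves the rim only by moving to $S$. If it returns to
a rim from there, then it is the last vertex and remains so until $f$ is used.
Hence all scans and pops take linear time. \qed
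\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the 10-page bound for 1-planar graphs from one inductive
statement on patches. The bound itself is unchanged, and the maximum book
thickness of these graphs still lies between four and ten. Two of our four
reserved pages serve at most two skips per inner hole. Can these edges be
embedded in another way, so that eight pages suffice?

\begin{thebibliography}{99}

\bibitem{abk}
Alam, M.J., Brandenburg, F.J., Kobourov, S.G.: On the book thickness of 1-planar
graphs. arXiv:1510.05891 (2015)

\bibitem{bbkr}
Bekos, M.A., Bruckdorfer, T., Kaufmann, M., Raftopoulou, C.N.: The book thickness
of 1-planar graphs is constant. Algorithmica \textbf{79}(2), 444--465 (2017)

\bibitem{bdggmr}
Bekos, M.A., Da Lozzo, G., Griesbach, S.M., Gronemann, M., Montecchiani, F.,
Raftopoulou, C.: Book embeddings of $k$-framed graphs and $k$-map graphs.
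Discrete Math. \textbf{347}, 113690 (2024)

\bibitem{bkkpru}
Bekos, M.A., Kaufmann, M., Klute, F., Pupyrev, S., Raftopoulou, C., Ueckerdt, T.:
Four pages are indeed necessary for planar graphs. J. Comput. Geom.
\textbf{11}(1), 332--353 (2020)

\bibitem{bk}
Bernhart, F., Kainen, P.C.: The book thickness of a graph. J. Combin. Theory
Ser.~B \textbf{27}(3), 320--331 (1979)

\bibitem{b20}
Brandenburg, F.J.: Book embeddings of $k$-map graphs. arXiv:2012.06874 (2020)

\bibitem{b23}
Brandenburg, F.J.: Embedding 1-planar graphs in ten pages. arXiv:2312.15786
(2023)

\bibitem{gh}
Ganley, J.L., Heath, L.S.: The pagenumber of $k$-trees is $O(k)$. Discrete Appl.
Math. \textbf{109}(3), 215--221 (2001)

\bibitem{h84}
Heath, L.S.: Embedding planar graphs in seven pages. In: Proc. 25th FOCS,
pp.~74--83. IEEE (1984)

\bibitem{r65}
Ringel, G.: Ein Sechsfarbenproblem auf der Kugel. Abh. Math. Sem. Univ. Hamburg
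\textbf{29}, 107--117 (1965)

\bibitem{t94}
Thomassen, C.: Every planar graph is 5-choosable. J. Combin. Theory Ser.~B
\textbf{62}(1), 180--181 (1994)

\bibitem{y89}
Yannakakis, M.: Embedding planar graphs in four pages. J. Comput. Syst. Sci.
\textbf{38}(1), 36--67 (1989)

\bibitem{y20}
Yannakakis, M.: Planar graphs that need four pages. J. Combin. Theory Ser.~B
\textbf{145}, 241--263 (2020)

\end{thebibliography}

\end{document}
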